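\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TQA}{\mathcal{T}+\mathcal{QA}}

\begin{document}

\title[The asymmetry of a covering involution]{The asymmetry of a covering
involution and the independence of pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfieri, Kang and Stipsicz proved that the pretzel knots $P(-p,2p-1,2p+1)$,
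for odd $p\geq 3$, are linearly independent in the smooth concordance group
modulo torus knots and quasi-alternating knots. We give a short proof, based on
a single integer read off from the action of the covering involution on the
Heegaard Floer homology of the double branched cover.
\end{abstract}
\maketitle

\section{Introduction}

A concordance between two knots lifts to a rational homology cobordism between
their double branched covers, so obstructions to such cobordisms give
information about the smooth concordance group $\CC$. The invariant of
Manolescu and Owens \cite{MO} arises in this way. So does Endo's theorem
\cite{Endo} that the pretzel knots $P(-p,2p-1,2p+1)$, for odd $p\geq 3$, are
linearly independent in $\CC$. The covers of these knots are the Brieskorn
spheres $\Sigma(p,2p-1,2p+1)$, whose independence was later studied with Floer
homology by Stoffregen \cite{Sto} and by Dai and Manolescu \cite{DM}.

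The cover $\Sigma(K)$ alone need not distinguish a pretzel knot from a torus
knot: up to orientation, $\Sigma(2,3,7)$ covers both $P(-2,3,7)$ and $T_{3,7}$.
The difference lies in the covering involution $\tau$. Alfieri, Kang and
Stipsicz \cite{AKS} used $\tau$ to show that Endo's knots stay independent
modulo the subgroup $\TQA\subset\CC$ generated by all torus knots and all
quasi-alternating knots. (For the quotient by alternating knots, see the earlier
work \cite{FLZ}.)

Their proof takes place at the chain level, in the framework of involutive Floer
homology \cite{HM,HMZ}. It passes from the Floer complex to the image of a
maximal self-local equivalence, following Hendricks, Hom and Lidman \cite{HHL}.
For the pretzel knots this image is found from the graded roots of \cite{HKL}
and the monotone subroots of \cite{DM}, and linear combinations are handled by a
calculation of tensor products from \cite{HHL}.

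We show that these steps can be replaced by one numerical invariant, defined on
homology. Let $H(K)=\HF^-(\Sigma(K),\s_0)$, where $\s_0$ is the spin structure.
This is a graded module of rank one over $\F[U]$, where $\F=\Z/2\Z$, and $\tau$
acts on it. Call a homogeneous non-torsion element of the largest possible
degree a \emph{top class}. The \emph{asymmetry} of $K$ is
\begin{equation}\label{eq:def}
a(K)=\min\{\,n\geq 0 \mid U^n(x+\tau x)=0\text{ for some top class }x\in H(K)\,\}.
\end{equation}

\begin{thm}\label{thm:max}
The integer $a(K)$ is a concordance invariant, and for all knots $K,K'$
\[
a(K\# K')\leq\max\{a(K),a(K')\}.
\]
\end{thm}

\begin{thm}\label{thm:vanishing}
If $[K]\in\TQA$, then $a(K)=0$.
\end{thm}

The asymmetry is sensitive to mirroring. We will see that it equals $(p-1)/2$
for one of $\pm P(-p,2p-1,2p+1)$ and vanishes for the other. From this and a
similar calculation we recover both independence results of
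\cite[Theorems~1.6 and~1.7]{AKS}. The second is the main theorem.

\begin{thm}\label{thm:sums}
Every nonempty connected sum of pretzel knots $P(-2,3,q)$, with $q\geq 7$ odd,
is nonzero in $\CC/(\TQA)$.
\end{thm}

\begin{thm}\label{thm:main}
The knots $P(-p,2p-1,2p+1)$, for odd $p\geq 3$, are linearly independent in
$\CC/(\TQA)$. Hence this group contains a copy of $\Z^\infty$.
\end{thm}

The value $p=1$ gives the unknot and has to be left out. Both theorems hold for
any choice of string orientations, since $a$ does not depend on them.

The proofs use no result of \cite{AKS,DM,HHL,HKL}. From Floer theory we need
only the general properties of cobordism maps listed in Section~\ref{sec:def},
the fact that quasi-alternating knots have $L$-space covers, and the theorem of
Ozsv\'ath and Szab\'o on plumbed three-manifolds. The strategy does owe much to
earlier work. The use of $\tau$, and of its two kinds of extension over a
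plumbing, comes from \cite{AKS}. The number $a$ is an elementary substitute for
the torsion order $\omega$ of \cite{HHL,AKS}, and a maximum like the one in
Theorem~\ref{thm:max} appears in the connected sum formula of
\cite[Theorem~1.3]{DM}. Deducing independence from such an inequality, together
with vanishing for the reversed orientation, follows the pattern of Nozaki, Sato
and Taniguchi \cite{NST} in instanton theory.

Section~\ref{sec:def} sets up the invariant, and Section~\ref{sec:conc} proves
Theorem~\ref{thm:max}. Theorem~\ref{thm:vanishing} is proved in
Section~\ref{sec:vanishing}. Section~\ref{sec:montesinos} gives a lower bound on
the asymmetry of Montesinos knots, which is applied in Section~\ref{sec:indep}
to prove Theorems~\ref{thm:sums} and~\ref{thm:main}.

\section{Definition of the asymmetry}\label{sec:def}

Coefficients in Floer homology are in $\F$. The variable $U$ has degree $-2$,
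and we normalize gradings so that $\HF^-(S^3)=\F[U]$ is generated in degree $0$.
All three-manifolds are based rational homology spheres. We use the following
standard facts.

\begin{enumerate}
\item[(H1)] The graded $\F[U]$-module $\HF^-(Y,\s)$ is finitely generated.
Modulo torsion it is a copy of $\F[U]$, generated in degree $d(Y,\s)$. If
$(W,\ft)$ is a spin$^c$ cobordism with connected ends and
$b_1(W)=b_2^+(W)=0$, then the induced map $F_{W,\ft}$ has degree
$(c_1(\ft)^2+b_2(W))/4$ and takes non-torsion elements to non-torsion elements
\cite[Section~9]{OSabs}.

\item[(H2)] Based diffeomorphisms act on $\CF^-$, up to homotopy \cite{JTZ}.
The map $F_{W,\ft}$ is defined using a path in $W$ joining the base points or,
more generally, a graph with a cyclic order at each vertex. If an
orientation-preserving diffeomorphism $f$ of $W$ fixes this path or graph
pointwise, then
\[
f_*\circ F_{W,\ft}\simeq F_{W,f_*\ft}\circ f_*
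\]
by \cite[Theorems~A and~B]{Z}.

\item[(H3)] Let $W$ be obtained from $(Y_1\sqcup Y_2)\times[0,1]$ by attaching a
$1$-handle at the base points. Equip it with the tripod formed by the vertical
arcs through the base points, the core of the handle, and a radius of the
cocore. Then the cobordism map
\[
\CF^-(Y_1,\s_1)\otimes_{\F[U]}\CF^-(Y_2,\s_2)\longrightarrow
\CF^-(Y_1\#Y_2,\s_1\#\s_2)
\]
is a graded homotopy equivalence \cite[Proposition~5.2]{HMZ}.
\end{enumerate}

Let $K\subset S^3$ be a knot. The group $H^2(\Sigma(K);\Z)$ is finite of odd
order, so exactly one spin$^c$ structure $\s_0$ has $c_1=0$, and the covering
involution preserves it. Put the base point on the lift of $K$. By (H2) we get a
degree-preserving automorphism of $H(K)=\HF^-(\Sigma(K),\s_0)$, again denoted by
$\tau$.

Write $d(K)=d(\Sigma(K),\s_0)$. The top classes are the non-torsion elements of
degree $d(K)$, that is, the homogeneous elements which generate $H(K)$ modulo
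torsion. As $\F$ has only one unit, any two top classes differ by a torsion
element. In particular $x+\tau x$ is torsion for every top class $x$. Thus
\eqref{eq:def} defines a non-negative integer, and we have:

\begin{lem}\label{lem:notorsion}
If $H(K)$ has no nonzero torsion element of degree $d(K)$, then $a(K)=0$. \qed
\end{lem}

We write $-K$ for the reversed mirror image of $K$, which is its inverse in
$\CC$. Its cover is $-\Sigma(K)$.

\section{Concordance and connected sums}\label{sec:conc}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $W$ be the double cover of $S^3\times[0,1]$ branched along a concordance
from $K$ to $K'$. It is a $\Z/2\Z$-homology cobordism, so it has exactly one
spin$^c$ structure $\ft$ with $c_1=0$. This structure restricts to $\s_0$ at both
ends and is preserved by the deck transformation. Join the base points by a path
in the fixed annulus. By (H1) and (H2), the map $F_{W,\ft}\colon H(K)\to H(K')$
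preserves degrees, takes non-torsion elements to non-torsion elements, and
commutes with $\tau$. There is a map with the same properties in the other
direction, so $d(K)=d(K')$ and both maps take top classes to top classes. Hence
$a(K)=a(K')$. The product concordance shows in particular that the position of
the base point does not matter.

Now let $K$ and $K'$ be arbitrary, and form the cobordism of (H3) for $\Sigma(K)$
and $\Sigma(K')$. The two covering involutions extend over the handle
$[-1,1]\times D^3$ by a half-turn of $D^3$, and on the outgoing end we obtain the
covering involution of $\Sigma(K\#K')$. Take the radius in the tripod along the
axis of the half-turn, so that the tripod is fixed pointwise. By (H2) and (H3)
we get a graded homomorphism
\[
\mu\colon H(K)\otimes_{\F[U]}H(K')\to H(K\#K'),\qquad
\tau\mu(x\otimes y)=\mu(\tau x\otimes\tau y).
\]
(The same argument is used in \cite{DHM}.) By the K\"unneth theorem over
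$\F[U]$, the map $\mu$ is a split injection with torsion cokernel. So it is an
isomorphism modulo torsion, and $\mu(x\otimes y)$ is a top class whenever $x$ and
$y$ are. Choose $x$ and $y$ realizing $a(K)$ and $a(K')$. Then
\[
\mu(x\otimes y)+\tau\mu(x\otimes y)
=\mu\bigl((x+\tau x)\otimes y\bigr)+\mu\bigl(\tau x\otimes(y+\tau y)\bigr),
\]
and the right-hand side is annihilated by $U^{\max\{a(K),a(K')\}}$.
\end{proof}

\section{Vanishing results}\label{sec:vanishing}

\subsection{Quasi-alternating knots}

\begin{prop}\label{prop:qa}
If $K$ is quasi-alternating, then $a(K)=a(-K)=0$.
\end{prop}

\begin{proof}
The manifolds $\pm\Sigma(K)$ are $L$-spaces \cite[Proposition~3.3]{OSbr}, so
$H(\pm K)$ is torsion-free and Lemma~\ref{lem:notorsion} applies.
\end{proof}

\subsection{Lattice homology}

For a weighted tree $\Gamma$, let $X_\Gamma$ be the corresponding plumbing of
disk bundles over spheres. The lattice $L=H_2(X_\Gamma;\Z)$ has the vertices as
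a basis. Here $v\cdot v$ is the weight of $v$, while for distinct vertices
$v\cdot v'$ is $1$ if they are adjacent and $0$ otherwise. We write $k_v$ for the
coefficient of $v$ in $k\in L$. A vertex is \emph{bad} if the sum of its weight
and its valency is positive.

\begin{defi}
A \emph{plumbing model} for $K$ is a negative definite tree $\Gamma$ with at most
one bad vertex, together with an orientation-preserving smooth involution $f$ of
$X_\Gamma$ whose restriction to the boundary is $(\Sigma(K),\tau)$.
\end{defi}

Fix such a model. A spin$^c$ structure on $X_\Gamma$ is determined by $c_1$, and
it restricts to $\s_0$ exactly when $c_1$ is Poincar\'e dual to an element of
$L$. So these structures correspond to the set
\[
C=\{k\in L\mid k\cdot v\equiv v\cdot v \pmod 2\text{ for all vertices }v\}.
\]
The determinant of $L$ is odd, so $C$ is a single coset of $2L$. The function
\[
g(k)=\tfrac14\bigl(k^2+|\Gamma|\bigr)
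\]
is constant modulo $2\Z$ on $C$.

Remove from $X_\Gamma$ a small invariant ball around a fixed point close to the
base point, and join the ball to the base point by a fixed arc. This gives a
cobordism $W$ from $S^3$ to $\Sigma(K)$. For $k\in C$ put
$x_k=F_{W,k}(1)\in H(K)$. By (H1), $x_k$ is non-torsion of degree $g(k)$. Since
$\HF^-(S^3)$ has no nontrivial graded automorphism, (H2) gives
\begin{equation}\label{eq:action}
\tau x_k=x_{f_*k}.
\end{equation}

For $j\in g(C)+2\Z$, let $C_j$ be the graph on the set $\{k\in C\mid g(k)\geq j\}$
in which two elements are adjacent if they differ by twice a vertex of $\Gamma$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem~2.1, Corollaries~1.4 and~1.5]{OSpl}}]
\label{thm:OS}
In this situation:
\begin{enumerate}
\item For $k\in C_j$, the class $U^{(g(k)-j)/2}x_k$ depends only on the component
of $C_j$ containing $k$. These classes, one for each component, form a basis of
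the degree $j$ part of $H(K)$.
\item $d(K)=\max_{k\in C}g(k)$.
\item $\HF^+(-\Sigma(K),\s_0)$ is supported in even $\Z/2\Z$-grading, that is, in
the parity of $\HF^\infty$.
\end{enumerate}
\end{thm}

Part (1) is stated in \cite{OSpl} in dual form: the cobordism maps of $W$ identify
the degree $-j$ part of $\HF^+(-\Sigma(K),\s_0)$ with the $\F$-valued functions
that are constant on the components of $C_j$. The two forms are equivalent by the
duality of cobordism maps \cite[Theorem~3.5]{OStri}.

\begin{lem}\label{lem:mirror}
If $K$ has a plumbing model, then $a(-K)=0$.
\end{lem}

\begin{proof}
The torsion submodule of $H(-K)$ is the image of the connecting homomorphism from
$\HF^+(-\Sigma(K),\s_0)$, which reverses parity. By Theorem~\ref{thm:OS}(3) the
torsion is therefore odd, whereas top classes are even. Apply
Lemma~\ref{lem:notorsion}.
\end{proof}

\subsection{Torus knots}

The next proof uses the coordinatewise maximum of two lattice vectors, a device
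familiar from the theory of surface singularities (see \cite{Nem}). It lets us
treat all torus knots at once.

\begin{lem}\label{lem:permute}
If $K$ has a plumbing model in which $f_*$ permutes the vertices, then $a(K)=0$.
\end{lem}

\begin{proof}
Choose $k\in C$ with $k^2$ maximal. Let $l$ and $m$ be the coordinatewise maximum
and minimum of $k$ and $f_*k$, in the basis of vertices. Both lie in $C$, as $C$
is a coset of $2L$, and $f_*l=l$. The vectors $b=k-m$ and $b'=f_*k-m$ have
non-negative coefficients and disjoint supports, so $b\cdot b'\geq 0$. From
$l=m+b+b'$ we get
\[
l^2+m^2=k^2+(f_*k)^2+2\,b\cdot b'\geq 2k^2 .
\]
Since $m^2\leq k^2$, the square $l^2$ is maximal too. By Theorem~\ref{thm:OS}(2)
and \eqref{eq:action}, $x_l$ is a top class fixed by $\tau$.
\end{proof}

\begin{prop}\label{prop:torus}
For every torus knot, $a(T_{r,s})=a(-T_{r,s})=0$.
\end{prop}

\begin{proof}
We may assume $r,s\geq 2$. The link of the singularity $z^2=x^r+y^s$, with the
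involution $z\mapsto -z$, is the double branched cover of $T_{r,s}$
\cite[Lemma~1.1]{Mil}. The minimal good resolution is unique, so the involution
lifts to it. The lift is holomorphic, and hence permutes the exceptional curves
with their complex orientations.

The part of the resolution lying over a small ball is the plumbing on the
resolution graph, which is negative definite. As the link is a rational homology
sphere, this graph is a tree and the curves are spheres. The singularity is
weighted homogeneous, so the tree has at most one vertex of valency greater than
two \cite{OW}. By minimality all vertices of valency at most two have weight at
most $-2$, so they are not bad. We have found a plumbing model in which $f_*$
permutes the vertices, and Lemmas~\ref{lem:mirror} and~\ref{lem:permute} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
A class in $\TQA$ is represented by a connected sum of torus knots,
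quasi-alternating knots and their inverses. Each summand has $a=0$ by
Propositions~\ref{prop:qa} and~\ref{prop:torus}. By Theorem~\ref{thm:max}, so
does the sum.
\end{proof}

\section{Montesinos knots}\label{sec:montesinos}

Let $\Gamma$ be a star-shaped tree with three legs and central weight $e$. To a
leg with weights $-b_1,\dots,-b_m\leq -2$, read from the centre, assign the
fraction $r=1/[b_1,\dots,b_m]$, where
$[b_1,\dots,b_m]=b_1-1/[b_2,\dots,b_m]$. Plumbing twisted bands along $\Gamma$
produces a surface whose boundary is the Montesinos link $M(e;r_1,r_2,r_3)$. This
link is unchanged if an integer is moved from $e$ to one of the $r_i$, and
$M(0;1/n_1,1/n_2,1/n_3)$ is the pretzel link $P(n_1,n_2,n_3)$. (The opposite
sign convention mirrors all the knots at once, which does not affect
Theorems~\ref{thm:sums} and~\ref{thm:main}.)

By Montesinos' classical construction \cite{Mon}, $X_\Gamma$ is the double cover
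of $D^4$ branched along this surface, with its interior pushed into $D^4$. Let
$f$ be the deck transformation. Since $H_2(D^4;\Q)=0$, the transfer shows that
$f_*=-1$ on $L$. Only the centre of $\Gamma$ can be bad. So if $\Gamma$ is
negative definite and the link is a knot $K$, then $(\Gamma,f)$ is a plumbing
model for $K$, and
\begin{equation}\label{eq:minus}
\tau x_k=x_{-k}.
\end{equation}

The following bound says that a path from $k$ to $-k$ has to cross a coordinate
hyperplane. Compare the calculation of the lower involutive correction term in
\cite{DM}.

\begin{lem}\label{lem:wall}
Let $K$ and $\Gamma$ be as above, and let $v$ be a vertex such that $k_v$ is even
for all $k\in C$. Suppose that $g(k)\leq h$ for all $k\in C$ with $k_v=0$. Then
$2a(K)\geq d(K)-h$.
\end{lem}

\begin{proof}
Put $j=d(K)-2a(K)$. By the definition of $a(K)$, there is a $\tau$-invariant
non-torsion element $y\in H(K)$ of degree $j$. Suppose that $j>h$. Then $k_v$ is
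even and nonzero on $C_j$, and it changes by at most $2$ along an edge. So its
sign is constant on each component, and $k$ and $-k$ never lie in the same
component. By \eqref{eq:minus}, $\tau$ permutes the basis of
Theorem~\ref{thm:OS}(1) in pairs, without fixed points. Hence $y$ is a sum of an
even number of basis elements. These elements are non-torsion and have the same
degree, so they are all equal modulo torsion. Thus $y$ is torsion, which is a
contradiction.
\end{proof}

\section{Independence results}\label{sec:indep}

We start with the knots $J_q=P(-2,3,q)=M(-1;\frac12,\frac13,\frac1q)$.

\begin{lem}\label{lem:Jq}
For odd $q\geq 7$ we have $a(J_q)\geq 1$ and $a(-J_q)=0$.
\end{lem}

\begin{proof}
The tree has a centre $c$ of weight $-1$ and leaves $v_1,v_2,v_3$ of weights
$-2,-3,-q$. It is negative definite because $\frac12+\frac13+\frac1q<1$, so
$a(-J_q)=0$ by Lemma~\ref{lem:mirror}.

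The vector $w=v_1+v_2+v_3$ satisfies $w\cdot v_i=v_i\cdot v_i$ and $w\cdot c=3$.
Hence $C=w+2L$, and $k_c$ is always even. If $k_c=0$, then $k$ is a combination of
the orthogonal vectors $v_i$ with odd coefficients, so $g(k)\leq g(w)$. On the
other hand $(w+2c)^2=w^2+8$, so $d(J_q)\geq g(w)+2$. Apply Lemma~\ref{lem:wall}
with $v=c$ and $h=g(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Suppose that $J_{q_1}\#\cdots\#J_{q_n}$ is concordant to a knot $P$ with
$[P]\in\TQA$. Then $J_{q_1}$ is concordant to
$P\#(-J_{q_2})\#\cdots\#(-J_{q_n})$, all of whose summands have $a=0$.
Theorem~\ref{thm:max} gives $a(J_{q_1})=0$, contradicting Lemma~\ref{lem:Jq}.
\end{proof}

For odd $p\geq 3$, consider the knot
\[
K_p=-P(-p,2p-1,2p+1)=M\Bigl(-2;\frac1p,\frac{2p-2}{2p-1},\frac{2p}{2p+1}\Bigr).
\]
Its tree is a chain $u_1,\dots,u_{4p-1}$ of vertices of weight $-2$, with one more
vertex $v$, of weight $-p$, joined to $u_{2p-1}$. The calculation becomes short
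once we recognize $L$ as the classical lattice $D_{4p}^+$.

\begin{prop}\label{prop:Kp}
We have $a(K_p)=(p-1)/2$ and $a(-K_p)=0$.
\end{prop}

\begin{proof}
Give $\R^{4p}$, with standard basis $e_1,\dots,e_{4p}$, the negative of the
Euclidean inner product. The linearly independent vectors
\[
u_i=e_i-e_{i+1},\qquad
v=\tfrac12(\underbrace{-1,\dots,-1}_{2p-1},\underbrace{1,\dots,1}_{2p+1})
\]
have the intersection numbers prescribed by the tree. So the tree is negative
definite, and $a(-K_p)=0$ by Lemma~\ref{lem:mirror}. In these coordinates
\[
g(k)=p-\tfrac14\|k\|^2 .
\]
The $u_i$ span the integer vectors with coordinate sum $0$, while $v$ has
coordinate sum $1$. Therefore $k_v$ is the coordinate sum of $k$.

Let $B$ be the set of vectors with all coordinates $\pm1$ and coordinate sum $0$,
and put $z=2e_{4p}$. Then $z-2v\in B\subset L$, so $z\in L$. Each $z\cdot u_i$ is
even and $z\cdot v=-1\equiv p\pmod 2$, so $z\in C$.

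\smallskip
\emph{Lower bound.} Every $k\in C$ has the form $k=z+2mv+2u$, where $m\in\Z$ and
$u$ is an integer vector with coordinate sum $0$. Thus $k_v=2+2m$ is even.
\begin{itemize}
\item If $m$ is odd, all coordinates of $k$ are odd, so $g(k)\leq 0$.
\item If $m$ is even, all coordinates of $k$ are even and $k_v\neq 0$, so
$g(k)\leq p-1$.
\end{itemize}
Hence $d(K_p)=g(z)=p-1$, and $k_v=0$ implies $g(k)\leq 0$. Lemma~\ref{lem:wall}
gives $a(K_p)\geq(p-1)/2$.

\smallskip
\emph{Upper bound.} We have $g=0$ on $B$. Exchanging two adjacent unequal
coordinates of a vector in $B$ adds $\pm2u_i$ to it, and such exchanges connect
any two vectors of $B$. So $B$ lies in a single component of $C_0$. This component
contains $z$ and $-z$, which are adjacent to the vectors $\pm(z-2v)\in B$. By
Theorem~\ref{thm:OS}(1) and \eqref{eq:minus},
\[
U^{(p-1)/2}(x_z+\tau x_z)=U^{(p-1)/2}(x_z+x_{-z})=0 .
\]
As $x_z$ is a top class, $a(K_p)\leq(p-1)/2$.
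\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sum_i n_i[K_i]=[P]\in\TQA$, where the sum is finite, runs over odd
$i\geq 3$, and has a nonzero coefficient. Let $p$ be the largest index with
$n_p\neq 0$. After changing all signs if necessary, $n_p>0$. Then
\[
[K_p]=[P]+(n_p-1)[-K_p]-\sum_{i<p}n_i[K_i].
\]
The right-hand side is represented by a connected sum of $P$, copies of $-K_p$,
and copies of $\pm K_i$ with $i\leq p-2$. By Theorem~\ref{thm:vanishing} and
Proposition~\ref{prop:Kp}, each of these knots has asymmetry at most $(p-3)/2$.
Theorem~\ref{thm:max} now gives
\[
\frac{p-1}{2}=a(K_p)\leq\frac{p-3}{2},
\]
a contradiction. So the $K_p$, and with them their inverses $P(-p,2p-1,2p+1)$, are
linearly independent in $\CC/(\TQA)$.
\end{proof}

\end{document}
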